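\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{^\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}\e}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Neumann spectrum of a domain with very corrugated boundary:\\ arbitrary protuberances and the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

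\begin{abstract}
We study the operator $-(\rho\e)^{-1}\Delta$ with Neumann conditions in a domain carrying $\eps$-periodic protuberances on a flat part of its boundary. For protuberances of arbitrary shape and density, its spectrum lies within $C\eps(1+p\e)$ of the spectrum of a Robin problem whose coefficient depends on the spectral parameter. Here $p\e$ comes from a cell problem, $C$ does not depend on the protuberance, and the rate is attained. For ``room-and-passage'' protuberances we find the limit spectrum for all sizes and densities. It may contain intervals, or come from a boundary condition with infinitely many poles. In particular, a prediction of Cardone and Khrabustovskyi on very narrow passages is true in dimension two and false in higher dimensions.
\end{abstract}

\section{Introduction}

A small room joined to a domain by a narrow passage can change the Neumann spectrum substantially. This example is due to \textit{R.~Courant and D.~Hilbert} \cite{CH}. Finitely many rooms were studied by \textit{J.M.~Arrieta, J.K.~Hale and Q.~Han} \cite{AHH}, and a growing number of them by \textit{E.~Sanchez-Palencia} \cite{SP}.

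\textit{G.~Cardone and A.~Khrabustovskyi} \cite{CK} attached rooms $b\e B$ of density $\varrho\e$ to a domain $\Omega\subset\R^n$ through passages $d\e D\times[0,h\e]$, with period $\eps$, along a flat part $\Gamma$ of $\partial\Omega$. They imposed two restrictions:
\begin{equation}\label{old}
r:=\lim_{\eps\to0}\frac{\varrho\e(b\e)^n|B|}{\eps^{n-1}}<\infty,\qquad
\begin{cases}\eps\ln d\e\to0,&n=2,\\ \eps^{n-1}(d\e)^{2-n}\to0,&n\ge3.\end{cases}
\end{equation}
Their main result \cite[Theorem 2.1]{CK} says that the spectrum converges to the union of a point $q\in[0,\infty]$ (omitted if $q=\infty$) and the eigenvalues of
\begin{equation}\label{robin}
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \partial_nu=\F(\lambda)u\ \text{ on }\Gamma,\qquad \partial_nu=0\ \text{ on }\partial\Omega\setminus\Gamma,
\end{equation}
with $\F(\lambda)=\lambda qr/(q-\lambda)$. The limit thus has four forms, according to whether $q<\infty$ and whether $r>0$. No rate is given, and the limit of the $k$-th eigenvalue is left open. In the last remark of their Section 2 they predict that, without the second restriction in \eqref{old}, the same four forms occur with another formula for $q$.

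\textit{The aim of this paper} is to remove both restrictions and to make the result quantitative. We proceed in three steps.

\begin{itemize}
\item[1)] For a protuberance of \textit{any} shape and density, a cell problem defines a meromorphic function $\F\e$. The spectrum is approximated by that of a problem of the type \eqref{robin} with $\F=\F\e$, with error $C\eps(1+p\e)$, where $p\e=-\F\e(-1)$ (Theorem \ref{th1}).
\item[2)] If $\eps p\e\to0$, we find all possible limits of the spectrum and of the $k$-th eigenvalue (Theorem \ref{th2}). When $p\e\to\infty$, surface waves fill the set on which $\F\e$ is asymptotically positive.
\item[3)] For rooms and passages we treat all $d\e\le b\e\le\eps$, $h\e\to0$ and $\varrho\e>0$ (Theorem \ref{th3}). The deciding parameter is $\beta=\lim\varrho\e(b\e)^2$, which \eqref{old} forces to be zero. This settles the prediction above (Corollary \ref{cor}).
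\end{itemize}

In one regime the room and the passage width are comparable with $\eps$, the passage length is $O(\eps)$, and $\varrho\e\asymp\eps^{-2}$. There we need a mild regularity condition on $\Gamma$, and the limit involves operators attached to the rim of $\Gamma$. Theorem \ref{th4} shows that these operators cannot be omitted, and that the rate in step 1) cannot be improved.

Section \ref{sec2} contains the setting and the statements, and Section \ref{sec3} the proofs. We close the introduction with comments on related work.

\smallskip\noindent\textbf{1.} The result of \cite{CK} was carried over to a strip in \cite{CKa}, still under \eqref{old}, and to a strip of width $\eps$ in \cite{CKb}. Convergence rates for other geometries with small resonators were obtained in \cite{CKc,KP,KK}. Operator estimates for oscillating boundaries go back to \cite{BCFP}. Acoustic models of walls covered with resonators are studied in \cite{DLS,SS}.

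\smallskip\noindent\textbf{2.} Meromorphic boundary conditions are known for concentrated masses of critical size near a boundary, and very heavy masses are known to produce spectrum filling the half-line; see the review \cite{LP}. The new points here are the estimate uniform over all shapes and densities, and the complete list of limits for the geometry of \cite{CK}.

\smallskip\noindent\textbf{3.} Our comparison operator is a surface version of Zhikov's two-scale operator \cite{Z}. The use of nontangential maximal functions to bound boundary layers is familiar from \cite{KLS}. The splitting of a limit spectrum into Bloch and boundary layer parts is due to Allaire and Conca \cite{AC}, and we describe these parts in the spirit of the limit operator method \cite{RRS}.

\section{Setting of the problem and main results}\label{sec2}

Write $x=(x',x_n)\in\R^n$, $n\ge2$. Let $\Omega\subset\{x_n<0\}$ be a bounded Lipschitz domain. Let $\Gamma\ne\varnothing$ be the relative interior of $\partial\Omega\cap\{x_n=0\}$. As in \cite{CK}, put
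\[
x^i=(\eps i,0),\qquad \I=\{i\in\mathbb Z^{n-1}:\ x^i\in\Gamma,\ \dist(x^i,\partial\Omega\setminus\Gamma)\ge\eps\sqrt n/2\},\qquad N\e=\#\I.
\]
Let $\Gamma_i=x^i+(-\frac\eps2,\frac\eps2)^{n-1}\times\{0\}$ and $Y_i=x^i+(-\frac\eps2,\frac\eps2)^{n-1}\times(-\frac\eps2,0)$. Their unions over $\I$ are denoted by $\Gamma\e\subset\Gamma$ and $Y\e\subset\Omega$. One has $|\Gamma\setminus\Gamma\e|\to0$.

Fix $0<R<\theta<\frac12$. Let $E=\{|x|<\theta\eps,\ x_n<0\}$, and let $S$ be the spherical part of $\partial E$. A \textit{protuberance} consists of
\begin{itemize}
\item a bounded domain $P\subset(-\frac\eps2,\frac\eps2)^{n-1}\times(0,\infty)$ for which $H^1(P)\hookrightarrow L_2(P)$ is compact;
\item a non-empty mouth $M\subset\{|x'|<R\eps,\ x_n=0\}$ such that $Z=E\cup M\cup P$ is open;
\item a measurable density $\rho$ on $P$ with $0<\inf\rho\le\sup\rho<\infty$.
\end{itemize}
These objects may depend on $\eps$ in any way. Translates by $x^i$ carry the index $i$. We set $\Omega\e=\Omega\cup\bigcup_{i\in\I}Z_i$. The density $\rho\e$ equals $1$ in $\Omega$ and is the translate of $\rho$ in $P_i$. The operator $\A\e$ is generated in $\mathcal H\e=L_2(\Omega\e,\rho\e dx)$ by the form $\int|\nabla u|^2dx$ on $H^1(\Omega\e)$. Its eigenvalues are $\lambda_1\e\le\lambda_2\e\le\dots$.

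Let $\h=L_2(P,\rho\,dx)$ and $W=\{w\in H^1(Z):w|_S=0\}$. The cell problem
\[
\varphi_j\in W,\qquad\int_Z\nabla\varphi_j\cdot\nabla w\,dx=q_j\e(\varphi_j,w)_\h\quad\forall w\in W
\]
has eigenvalues $0<q_1\e\le q_2\e\le\dots\to\infty$, and the $\varphi_j$ can be chosen to form an orthonormal basis of $\h$. Define
\begin{equation}\label{F}
r_j\e=\eps^{1-n}(1,\varphi_j)_\h^2,\qquad \F\e(\lambda)=\sum_j\frac{\lambda q_j\e r_j\e}{q_j\e-\lambda},\qquad p\e=-\F\e(-1)>0.
\end{equation}
Consider \eqref{robin}, in the weak sense, with $\F\e$ and $\Gamma\e$ in place of $\F$ and $\Gamma$. Let $\sigma\e_{\rm hom}$ be the union of $\{q_j\e\}_j$ and the eigenvalues $\lambda\notin\{q_j\e\}_j$ of this problem. Let $\lambda\e_{k,\rm hom}$ be its $k$-th eigenvalue below $q_1\e$, counted with multiplicity, or $q_1\e$ if there are fewer than $k$.

For closed $X,X'\subset[0,\infty)$, let $\mathrm d(X,X')$ be the Hausdorff distance between $\{(1+\lambda)^{-1}:\lambda\in X\}\cup\{0\}$ and the analogous set for $X'$. We write $X\e\to X$ if $\mathrm d(X\e,X)\to0$. This is equivalent to the two properties proved in \cite{CK}:
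\begin{itemize}
\item[(A)] every finite accumulation point of a family $\lambda\e\in X\e$ lies in $X$;
\item[(B)] every point of $X$ is the limit of some family $\lambda\e\in X\e$.
\end{itemize}
Every sequence of closed sets has a convergent subsequence. From now on $\eps$ runs through a sequence tending to zero.

\begin{theorem}\label{th1}
There are $C,\eps_0>0$, depending only on $\Omega$, $R$, $\theta$, such that for $\eps<\eps_0$ and every protuberance
\[
\mathrm d\big(\sigma(\A\e),\sigma\e_{\rm hom}\big)+\max_{k\le N\e}\left|\frac1{1+\lambda_k\e}-\frac1{1+\lambda\e_{k,\rm hom}}\right|\le C\eps(1+p\e).
\]
\end{theorem}

This follows from a norm resolvent estimate of the same order, Lemma \ref{lmop}.

Let $\omega\e$ be the probability measure on $[0,\infty]$ with atoms of mass $q_j\e r_j\e/((1+q_j\e)p\e)$ at the points $q_j\e$. After passing to a subsequence,
\begin{equation}\label{lim}
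p\e\to p\in[0,\infty],\qquad\{q_j\e\}_j\to Q,\qquad\omega\e\rightharpoonup\omega.
\end{equation}
Then $\omega$ is supported in $Q\cup\{\infty\}$, and locally uniformly in $\mathbb C\setminus Q$
\[
\frac{\F\e(\lambda)}{p\e}\to\mathcal G(\lambda):=\int_{[0,\infty]}\frac{\lambda(1+t)}{t-\lambda}\,d\omega(t).
\]
We write $\Sigma(\F)$ for the set of eigenvalues $\lambda\notin Q$ of \eqref{robin}. By $\A^\mu$ we denote the Laplacian of \eqref{robin} with constant $\F=\mu$, and by $\Lambda_k(\mu)$ its eigenvalues. The operator $\A^D=\A^{-\infty}$ has the Dirichlet condition on $\Gamma$.

\begin{theorem}\label{th2}
Let \eqref{lim} hold and $\eps p\e\to0$. Then $\sigma(\A\e)\to\sigma_0$, where
\[
\sigma_0=\begin{cases}Q\cup\Sigma(p\,\mathcal G),&p<\infty,\\ Q\cup\{\lambda\in\R\setminus Q:\mathcal G(\lambda)\ge0\}\cup\sigma(\A^D),&p=\infty.\end{cases}
\]
Multiplicities are preserved outside $Q$ if $p<\infty$, and on $\{\mathcal G<0\}$ if $p=\infty$. If $p<\infty$, then $\lambda_k\e$ tends to the $k$-th eigenvalue below $\inf Q$ of \eqref{robin} with $\F=p\,\mathcal G$, or to $\inf Q$ if there are fewer than $k$. If $p=\infty$, then $\lambda_k\e\to0$.
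\end{theorem}

We turn to the geometry of \cite{CK}. Let $B\subset(-\frac12,\frac12)^{n-1}\times(0,\infty)$ and $0\in D\subset\{|x'|<R\}$ be bounded Lipschitz domains in $\R^n$ and $\R^{n-1}$, with $\{|x'|<R,\ x_n=0\}\subset\partial B$. We omit the superscript $\eps$ on $b,d,h,\varrho$ and assume only that
\[
0<d\le b\le\eps,\qquad 0<h\to0,\qquad\varrho>0.
\]
The set $P$ is the union of the room $B\e=bB+(0,h)$, where $\rho=\varrho$, and the passage $T\e=dD\times(0,h]$, where $\rho=1$. The mouth is $M=dD\times\{0\}$. With $\av{\cdot}$ denoting mean values, the mass of the room and the conductance of the cell are
\[
m\e=\varrho b^n|B|,\qquad c\e=\min\Big\{\int_Z|\nabla w|^2dx:\ w\in W,\ \av w_{B\e}=1\Big\}.
\]

\begin{lemma}\label{lmc}
One has $\dfrac1{c\e}=\dfrac h{d^{n-1}|D|}+\ell\e$ with $\ell\e\ge C^{-1}d^{2-n}$. If $n\ge3$, then $\ell\e\le Cd^{2-n}$. If $n=2$, then $\ell\e=L/\pi+O(1+\sqrt L)$, where $L=\ln(\eps b/d^2)$.
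\end{lemma}

Put
\[
q\e=\frac{c\e}{m\e},\qquad r\e=\frac{m\e}{\eps^{n-1}},\qquad\kappa\e=\frac{q\e r\e}{1+q\e},\qquad\beta\e=\varrho b^2.
\]
Passing to a subsequence, we assume that these have limits $q,r,\kappa,\beta\in[0,\infty]$, and that $d/b\to d_0$, $h/b\to h_0\in[0,\infty]$, $b/\eps\to b_0$. If $0<\beta<\infty$, then Lemma \ref{lmc} shows that
\begin{equation}\label{qpos}
q>0\iff d_0>0,\quad h_0<\infty,\quad\text{and either }n\ge3\text{ or }b_0>0.
\end{equation}

Two auxiliary problems are needed when $0<\beta<\infty$. For a domain $U$ containing a union of rooms $U'$, let $V(U)$ be the completion of the boundedly supported functions of $H^1(U)$ in the norm $(\|\nabla w\|^2_{L_2(U)}+\|w\|^2_{L_2(U')})^{1/2}$.

\textit{One room.} Let $Z_\infty=B$ if $d_0=0$. Otherwise let $Z_\infty=B\cup(d_0D\times[-h_0,0])\cup\{y_n<-h_0\}$; for $h_0=\infty$ the passage is semi-infinite and the half-space is absent. Let $\nu_j,\psi_j$ be the eigenvalues and the $L_2(B)$-orthonormal eigenfunctions of $\int_{Z_\infty}\nabla\psi\cdot\nabla w=\nu\int_B\psi w$ in $V(Z_\infty)$. Set
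\[
\mathcal M(\lambda)=\frac1{|B|}\sum_j\frac{\lambda\nu_j}{\nu_j-\beta\lambda}\Big(\int_B\psi_j\Big)^2.
\]

\textit{An array of rooms} (for $q,b_0>0$). We call $(G,I)$ a \textit{limit configuration} if, along a subsequence and for some $i\e\in\I$, the sets $\eps^{-1}\Omega-(i\e,0)$, their complements, and the sets $\I-i\e$ converge locally in the Hausdorff sense to $G$, its complement, and $I$. By the Arzel\`a--Ascoli theorem every choice of $i\e$ has such a subsequence, and $G$ is bounded by a Lipschitz graph. Let $G_I$ be $G$ with the passage $b_0(d_0D\times[0,h_0])$ and the room $b_0(B+(0,h_0))$ attached at each point of $I$. The form $\int_{G_I}|\nabla u|^2$ on $V(G_I)$ generates a self-adjoint operator $\mathcal B_{G,I}$ in $L_2$ over the rooms with weight $\beta b_0^{-2}$; the rest of $G_I$ carries no mass. The pair $(\{y_n<0\},\mathbb Z^{n-1})$ is always a limit configuration, and gives a periodic operator $\mathcal B_{\rm per}$. For the array we assume that
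\begin{equation}\label{cork}
\exists C\quad\forall x\in\Gamma,\ t\in(0,1)\quad\exists y\in\Gamma:\qquad|x-y|<t,\quad\dist(y,\partial\Omega\setminus\Gamma)\ge t/C.
\end{equation}
This holds, for example, if $\Gamma$ is a Lipschitz domain in the hyperplane.

\begin{theorem}\label{th3}
For rooms and passages, $\sigma(\A\e)\to\sigma_0$, where $\sigma_0$ is as follows.
\begin{itemize}
\item[1)] $\beta=0$, $\kappa<\infty$. Then $\sigma_0=Q\cup\Sigma(\F)$ with $Q=\{q\}\setminus\{\infty\}$. Here $\F(\lambda)=\lambda qr/(q-\lambda)$ if $0<q<\infty$, $\F(\lambda)=\lambda r$ if $q=\infty$, and $\F(\lambda)=-\kappa$ if $q=0$.
\item[2)] $\beta=0$, $\kappa=\infty$. Then $\sigma_0=[0,q]\cup\sigma(\A^D)$, which means $[0,\infty)$ if $q=\infty$.
\item[3)] $0<\beta<\infty$, $q=0$. Then $\sigma_0=Q\cup\sigma(\A^{-\kappa})$ with $Q=\{\nu_j/\beta\}_j$.
\item[4)] $0<\beta<\infty$, $q>0$, $b_0=0$ (so $n\ge3$). With $Q=\{\nu_j/\beta\}_j$, one has $\sigma_0=Q\cup\Sigma(r\mathcal M)$ if $r<\infty$, and $\sigma_0=Q\cup\{\mathcal M\ge0\}\cup\sigma(\A^D)$ if $r=\infty$. The function $\mathcal M$ has infinitely many poles.
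\item[5)] $0<\beta<\infty$, $q>0$, $b_0>0$. Assume \eqref{cork} and pass to any subsequence along which the spectra converge. Then
$\sigma_0=\sigma(\A^D)\cup\overline{\bigcup\sigma(\mathcal B_{G,I})}$, the union being taken over the limit configurations of this subsequence.
\item[6)] $\beta=\infty$. Then $\sigma_0=[0,\infty)$.
\end{itemize}
In cases 1)--4) the statements of Theorem \ref{th2} on multiplicities and on $\lambda_k\e$ apply.
\end{theorem}

\begin{corollary}\label{cor}
Let $r<\infty$, with no lower bound on $d$. If $n=2$, the limit always has one of the four forms of \cite{CK}, with
\[
\frac1q=\lim_{\eps\to0}\varrho b^2|B|\left(\frac h{d|D|}+\frac1\pi\ln\frac{\eps b}{d^2}\right).
\]
If $n\ge3$, it has one of these forms, with $q=\lim c\e/m\e$, when $\beta=0$, but not in general.
\end{corollary}

\begin{proof}
We have $\kappa\le r$ and $\beta\e=r\e\eps^{n-1}b^{2-n}/|B|$. So $\beta=0$ if $n=2$, and whenever $\beta=0$ we are in case 1), with $\kappa=0$ if $q=0$. The formula for $q$ follows from Lemma \ref{lmc}, since $m\e\to0$. For $n\ge3$ take $d=h=b$ and $\varrho=\eps^{n-1}b^{-n}$, so that $r=|B|$. The choice $b=\eps^{(n-1)/(n-2)}$ gives case 4), and $b=\eps^n$ gives $\sigma_0=[0,\infty)$.
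\end{proof}

\begin{remark}
Under \eqref{old} one has $\beta=0$ and $m\e\ell\e\to0$. Then $q=\lim d^{n-1}|D|/(hm\e)$, and case 1) is the theorem of \cite{CK}.
\end{remark}

\begin{theorem}\label{th4}
{\rm(i)} Let $\beta=0$, $0<\kappa\le\infty$ and $0<q<\Lambda_1(-\kappa)$. Then $\mathrm d(\sigma(\A\e),\sigma\e_{\rm hom})\ge C^{-1}\eps(1+p\e)$ for small $\eps$.

{\rm(ii)} There is an instance of case 5), with $\Omega$ a rectangle, in which $\sigma_0\ne\sigma(\A^D)\cup\sigma(\mathcal B_{\rm per})$.
\end{theorem}

\section{Proof of the main results}\label{sec3}

\subsection{Preliminaries}

All functions are real. We drop the superscript $\eps$ on $q_j\e$, $r_j\e$, $c\e$, $m\e$, and also on $p\e$ until the end of Subsection \ref{ss2}. We write $\|\cdot\|_X$ for the norm of $L_2(X)$, and set
\[
\delta=\eps(1+p\e),\qquad a[u,\phi]=\int_{\Omega\e}(\nabla u\cdot\nabla\phi+\rho\e u\phi),\qquad\fa[u,\phi]=\int_Z\nabla u\cdot\nabla\phi+(u,\phi)_\h .
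\]
Scaling the Poincar\'e and trace inequalities gives, for $\phi\in H^1(Y_i)$ and $w\in W$,
\begin{equation}\label{poin}
\begin{gathered}
\eps^{-1}\|\phi-\av\phi_{\Gamma_i}\|_{Y_i}+\eps^{-1/2}\|\phi-\av\phi_{\Gamma_i}\|_{\Gamma_i}\le C\|\nabla\phi\|_{Y_i},\\
\eps^{-1}\|w\|_E+\eps^{-1/2}\|w\|_M\le C\|\nabla w\|_E.
\end{gathered}
\end{equation}

For $z\in\h$ define $\kk z\in W$ by $\fa[\kk z,w]=(z,w)_\h$ for all $w\in W$. As an operator in $\h$, $\kk$ is compact and $\kk\varphi_j=(1+q_j)^{-1}\varphi_j$. Put $e=1-\kk1$. Then $e$ is $\fa$-orthogonal to $W$, and testing with its negative part gives $e\ge0$. Moreover,
\begin{equation}\label{e}
\|e\|_\h^2\le\fa[e]=(e,1)_\h=\eps^{n-1}p.
\end{equation}

The next lemma is the source of uniformity with respect to the protuberance.

\begin{lemma}\label{lmcell}
For $z\in\h$ and $\phi\in H^1(Y_0\cup Z)$ let $\ell_z(\phi)=\fa[\kk z,\phi]-(z,\phi)_\h$. Then
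\[
\big|\ell_z(\phi)+(z,e)_\h\av\phi_{\Gamma_0}\big|\le C\eps^{1-n/2}(|z|,e)_\h\|\nabla\phi\|_{Y_0},
\]
where $C$ depends only on $n,R,\theta$.
\end{lemma}

\begin{proof}
Since $\ell_z(1)=-(z,e)_\h$, we may assume $\av\phi_{\Gamma_0}=0$. Let $\Phi$ minimize $\fa$ over $\phi+W$. As $\ell_z$ vanishes on $W$ and $\Phi$ is $\fa$-orthogonal to $W$, we have $\ell_z(\phi)=-(z,\Phi)_\h$.

Compare $\Phi$ with $\chi\phi$, where the cut-off $\chi$ equals $1$ on $S$ and vanishes on $P$ and for $|x|\le R\eps$. By \eqref{poin}, $\fa[\Phi]\le C\|\nabla\phi\|^2_{Y_0}$ and $\|\Phi\|_E\le C\eps\|\nabla\phi\|_{Y_0}$.

After even reflection, $\Phi|_E$ and $e|_E$ are harmonic in the shell $R\eps<|x|<\theta\eps$. Let $S'$ be the lower hemisphere of radius $(R+\theta)\eps/2$. The mean value property gives $|\Phi|\le C\eps^{1-n/2}\|\nabla\phi\|_{Y_0}$ on $S'$. Comparison with a radial harmonic function gives $e\ge C^{-1}$ on $S'$, because $e\ge0$ and $e|_S=1$. Thus $|\Phi|\le Ae$ on $S'$, where $A=C\eps^{1-n/2}\|\nabla\phi\|_{Y_0}$.

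Let $w=(\pm\Phi-Ae)^+$ on the part of $Z$ cut off by $S'$ that contains $P$, and $w=0$ elsewhere. Then $w\in W$ and $\fa[w]=\fa[\pm\Phi-Ae,w]=0$. Hence $|\Phi|\le Ae$ on $P$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lmlayer}
If $v\in H^1(\Omega)$ and $(v,\phi)_{H^1(\Omega)}=(f,\phi)_\Omega+(\psi,\phi)_{\partial\Omega}$ for all $\phi\in H^1(\Omega)$, then
$\|v\|^2_{H^1(Y\e)}\le C\eps(\|f\|^2_\Omega+\|\psi\|^2_{\partial\Omega})$.
\end{lemma}

\begin{proof}
We use the theorem of Jerison and Kenig \cite{JK} (see \cite{MT} for arbitrary topology): if $u\in H^1(\Omega)$ is harmonic in a bounded Lipschitz domain and $\partial_nu\in L_2(\partial\Omega)$, then the nontangential maximal function of its gradient satisfies $\|(\nabla u)^*\|_{\partial\Omega}\le C\|\partial_nu\|_{\partial\Omega}$.

Write $v=v_1+u$, where $v_1$ is the Newtonian potential of $(f-v)1_\Omega$. The norms $\|v\|_{H^1(\Omega)}$, $\|v_1\|_{H^2(\Omega)}$, and hence $\|\partial_nu\|_{\partial\Omega}$, are at most $C(\|f\|+\|\psi\|)$. The set $Y\e$ lies within distance $\eps$ of $\partial\Omega$. So Fubini's theorem in boundary charts gives $\|g\|^2_{Y\e}\le C\eps\|g^*\|^2_{\partial\Omega}$ and $\|g\|^2_{Y\e}\le C\eps\|g\|^2_{H^1(\Omega)}$. Apply the first inequality to $\nabla u$, and the second to $v$ and $\nabla v_1$.
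\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{ss2}

Let $\mathcal H_0$ be the space of pairs $F=(f_0,f_1)\in L_2(\Omega)\oplus L_2(\Gamma\e;\h)$ with
\[
\|F\|^2=\|f_0\|_\Omega^2+\eps^{1-n}\int_{\Gamma\e}\|f_1\|_\h^2\,ds.
\]
We write $f\in\mathcal H\e$ as $(f_0,(f_i)_{i\in\I})$, where $f_i\in\h$ is the restriction to $P_i$. Define the isometry $J:\mathcal H\e\to\mathcal H_0$ by keeping $f_0$ and letting the second component equal $f_i$ on $\Gamma_i$.

Equip $H^1(\Omega)$ with the scalar product $\fb[v,\phi]=(v,\phi)_{H^1(\Omega)}+p(v,\phi)_{\Gamma\e}$. By \eqref{e} and compactness of the trace, $\Theta v=(v,v|_{\Gamma\e}\,e)$ is a compact contraction into $\mathcal H_0$. Set
\[
\mathbf kF=(0,\kk f_1),\qquad K_0=\Theta\Theta^*+\mathbf k,\qquad K\e=(\A\e+1)^{-1}.
\]
The function $v=\Theta^*F$ solves $\fb[v,\phi]=(f_0,\phi)_\Omega+(g_F,\phi)_{\Gamma\e}$, where $g_F=\eps^{1-n}(f_1,e)_\h$. Put $\psi=g_F-pv$ on $\Gamma\e$. By \eqref{e} and Lemma \ref{lmlayer},
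\begin{equation}\label{apr}
\fb[v]\le\|F\|^2,\qquad\|g_F\|_{\Gamma\e}\le\sqrt p\,\|F\|,\qquad\|\psi\|_{\Gamma\e}\le2\sqrt p\,\|F\|,\qquad\|v\|_{H^1(Y\e)}\le C\sqrt\delta\,\|F\|.
\end{equation}

We first find the spectrum of $K_0\ge0$. Its essential spectrum is $\sigma(\kk)$. Let $t=(1+\lambda)^{-1}\notin\sigma(\kk)$, $t>0$. For $v\in H^1(\Omega)$ put $F_v=(t-\mathbf k)^{-1}\Theta v$. Expanding $e=\sum_jq_j(1+q_j)^{-1}(1,\varphi_j)_\h\varphi_j$, we get $g_{F_v}=(p+\F\e(\lambda))v$. Therefore
\begin{equation}\label{krein}
\begin{gathered}
(K_0-t)F_v=\Theta(\Theta^*F_v-v),\\
\fb[v-\Theta^*F_v,\phi]=(\nabla v,\nabla\phi)_\Omega-\lambda(v,\phi)_\Omega-\F\e(\lambda)(v,\phi)_{\Gamma\e}.
\end{gathered}
\end{equation}
Every eigenvector $F$ for $t$ equals $F_v$ with $v=\Theta^*F$, and $\Theta$ is injective. Hence $\sigma(K_0)=\{(1+\lambda)^{-1}:\lambda\in\sigma\e_{\rm hom}\}\cup\{0\}$, with equal multiplicities outside $\sigma(\kk)$.

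\begin{lemma}\label{lmop}
$\|K_0-JK\e J^*-\mathbf k(I-JJ^*)\|\le C\delta$.
\end{lemma}

\begin{proof}
If $F'\perp\operatorname{ran}J$, then its first component vanishes and $g_{F'}$ has zero mean on each $\Gamma_i$. By \eqref{poin} and \eqref{apr}, with $v=\Theta^*F$,
\begin{equation}\label{off}
|(\Theta\Theta^*F,F')|=|(v,g_{F'})_{\Gamma\e}|\le C\sqrt\eps\,\|\nabla v\|_{Y\e}\|g_{F'}\|_{\Gamma\e}\le C\delta\|F\|\|F'\|.
\end{equation}
Since $\mathbf k$ commutes with $JJ^*$, it remains to prove that $|(K\e f,f)-(K_0Jf,Jf)|\le C\delta$ when $\|f\|=1$.

Let $v=\Theta^*Jf$ and $v_i=\av v_{\Gamma_i}$. Take cut-offs $\chi_i$ equal to $1$ on $E_i$ and supported in $|x-x^i|<\eps/2$, with $|\nabla\chi_i|\le C/\eps$. Put $\tilde v=v+\sum_i\chi_i(v_i-v)$ in $\Omega$ and $\tilde v=v_i$ in $P_i$. Let $w$ equal the translate of $\kk(f_i-v_i)$ in $Z_i$, and $0$ elsewhere. Our approximation of $K\e f$ is $u=\tilde v+w$. In $Z_i$ it equals $v_ie+\kk f_i$. We have $\eps^{n-1}p\sum_iv_i^2\le\fb[v]\le1$, so $\|\nabla w\|_{\Omega\e}\le C$. Then \eqref{poin} and \eqref{apr} give
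\begin{equation}\label{close}
\|w\|_\Omega+\|u-v\|_\Omega\le C\eps,\qquad\|\tilde v\|_{H^1(Y\e)}\le C\sqrt\delta.
\end{equation}

For the residual $\mathcal R(\phi)=a[u,\phi]-(f,\phi)_{\mathcal H\e}$ we have
\begin{align}
\mathcal R(\phi)&=(\nabla\tilde v,\nabla\phi)_\Omega+(u-f_0,\phi)_\Omega+\sum_i\ell_{f_i-v_i}(\phi)\label{R1}\\
&=(\nabla(\tilde v-v),\nabla\phi)_{Y\e}+(u-v,\phi)_{Y\e}+\sum_i\big[(\psi,\phi)_{\Gamma_i}+\ell_{f_i-v_i}(\phi)\big],\notag
\end{align}
where the $i$-th functional acts in the $i$-th cell. By \eqref{e}, $(f_i-v_i,e)_\h=\int_{\Gamma_i}\psi$. Thus \eqref{poin}, \eqref{e} and Lemma \ref{lmcell} bound the $i$-th bracket by
\[
C\Big(\sqrt\eps\,\|\psi\|_{\Gamma_i}+\sqrt{\eps p}\,\big(\|f_i\|_\h+(\eps^{n-1}p)^{1/2}|v_i|\big)\Big)\|\nabla\phi\|_{Y_i}.
\]
Summing, we obtain $|\mathcal R(\phi)|\le C\sqrt\delta\,\|\phi\|_{H^1(Y\e)}$. It follows that $a[u-K\e f]\le C\delta$, and by \eqref{close} that $|\mathcal R(\tilde v)|\le C\delta$. For $\phi=w$ only the second term in \eqref{R1} survives, so $|\mathcal R(w)|\le C\eps$. Consequently
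\[
(K\e f,f)-(u,f)=a[u-K\e f]-\mathcal R(u)=O(\delta).
\]
Finally, $(u,f)-(K_0Jf,Jf)=(u-v,f_0)_\Omega=O(\eps)$.
\end{proof}

The restriction of $\mathbf k$ to $(\operatorname{ran}J)^\perp$ has spectrum $\sigma(\kk)$, all of it essential. So the Hausdorff distance between $\sigma(K_0)$ and $\sigma(K\e)\cup\sigma(\kk)$ is at most $C\delta$.

For small $\eps$ there are two adjacent indices $i,i'\in\I$. Let $f=\varphi_j$ on $P_i$, $f=-\varphi_j$ on $P_{i'}$, and $f=0$ elsewhere. Then $g_{Jf}$ has zero mean on $\Gamma_i\cup\Gamma_{i'}$. Using \eqref{poin} on the doubled cell, we see that \eqref{off} holds for $F'=Jf$. Hence $\|K\e f-(1+q_j)^{-1}f\|\le C\delta\|f\|$. So every point of $\sigma(\kk)$ lies within $C\delta$ of $\sigma(K\e)$, and the bound on $\mathrm d$ follows.

The $k$-th max-min value of $K_0$ is $(1+\lambda\e_{k,\rm hom})^{-1}$. By Lemma \ref{lmop} it differs by at most $C\delta$ from $\max\{(1+\lambda_k\e)^{-1},(1+q_1)^{-1}\}$. For $k\le N\e$, the translates of $\varphi_1$, extended by zero, show that $\lambda_k\e\le q_1$. Theorem \ref{th1} is proved.

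\subsection{Proof of Theorem \ref{th2}}

Now $\delta\to0$. By Theorem \ref{th1} and Lemma \ref{lmop}, it suffices to prove the statements for $\sigma\e_{\rm hom}$. Property (B) on $Q$ is clear.

Let $\Lambda_k\e(\mu)$ be the analogue of $\Lambda_k(\mu)$ with $\Gamma\e$ in place of $\Gamma$. It is continuous and non-increasing in $\mu$. We claim that
\begin{equation}\label{Lam}
\Lambda_k\e(\mu\e)\to\Lambda_k(\mu)\quad\text{if }\mu\e\to\mu\in[-\infty,\infty).
\end{equation}
For finite $\mu$ the forms differ by $o(1)\|v\|^2_{H^1(\Omega)}$, because traces belong to $L_s(\Gamma)$ for some $s>2$. For $\mu=-\infty$ we have $\Lambda_k\e(\mu\e)\le\Lambda_k(-\infty)$. The weak $H^1$-limits of the first $k$ eigenfunctions are orthonormal and vanish on $\Gamma$, which gives the opposite inequality in the limit.

Take a compact interval disjoint from $Q$. If $p=\infty$, assume also that $\mathcal G<0$ on it. On this interval the points of $\sigma\e_{\rm hom}$, with multiplicities, are the zeros of the functions $\lambda-\Lambda_k\e(\F\e(\lambda))$, $k\in\mathbb N$. Only boundedly many $k$ contribute, since $\F\e$ is bounded above. These functions are continuous and increase with slope at least $1$, because $\F\e$ increases. By \eqref{Lam} they converge to the continuous functions $\lambda-\Lambda_k(p\,\mathcal G(\lambda))$, where $p\,\mathcal G=-\infty$ if $p=\infty$. Hence their zeros converge. This proves all statements for $p<\infty$. For $p=\infty$ it proves (A), and also (B) and the statement on multiplicities on $\{\mathcal G<0\}$.

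Let now $p=\infty$ and $\mathcal G(\lambda)>0$. Then $\mu:=\F\e(\lambda)\asymp p\e\to\infty$. Take a small box centred at a point of $\Gamma$, whose lower half $\Pi$ lies in $\Omega$ and whose middle section is compactly contained in $\Gamma$. Let $\chi$ be smooth, supported in the box, non-zero on $\Gamma$, and independent of $x_n$ near $\Gamma$. The function $v=\chi e^{\mu x_n}\cos\mu x_1$ satisfies $\partial_nv=\mu v$ on $\Gamma$ and $|\Delta v+\lambda v|\le C\mu e^{\mu x_n}$. Integration along vertical segments gives
\[
\Big|\int_\Omega(\Delta v+\lambda v)\phi\Big|\le C\mu\int_\Pi e^{\mu x_n}|\phi|\le C\big(\|\phi\|_{\Gamma\e}+\mu^{-1/2}\|\nabla\phi\|_\Omega\big)\le C\mu^{-1/2}\fb[\phi]^{1/2}.
\]
By \eqref{krein}, $\|(K_0-t)F_v\|\le C\mu^{-1/2}$. By \eqref{apr}, $\|F_v\|\ge(p\e)^{-1/2}(p\e+\mu)\|v\|_{\Gamma\e}\to\infty$. Thus (B) holds at $\lambda$.

If $\mathcal G(\lambda)=0$, then $\omega$ is not concentrated at $0$, so $\mathcal G'(\lambda)>0$. Hence $\lambda$ is a limit of points already treated.

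Finally, let $p=\infty$. If $\inf Q=0$, then $\lambda_k\e\le q_1\to0$. Otherwise $\mathcal G>0$ on $(0,\inf Q)$, and (B) forces $\lambda_k\e\to0$. Theorem \ref{th2} is proved.

\subsection{Proof of Theorem \ref{th3}: the cases 1)--4) and 6)}

\subsubsection{Proof of Lemma \ref{lmc}}

Let $M'$ be the top of the passage and $w\in W$. Then
\begin{gather*}
\av w_M^2\le\ell_1\|\nabla w\|_E^2,\qquad(\av w_{M'}-\av w_M)^2\le\frac h{d^{n-1}|D|}\|\nabla w\|_{T\e}^2,\\
(\av w_{B\e}-\av w_{M'})^2\le\ell_2\|\nabla w\|_{B\e}^2.
\end{gather*}
For $n\ge3$ one can take $\ell_1=\ell_2=Cd^{2-n}$, by the scale-invariant trace inequality into $L_{2(n-1)/(n-2)}$. For $n=2$, the means over concentric half-circles of radii $t_1<t_2$ differ by at most $(\pi^{-1}\ln(t_2/t_1))^{1/2}\|\nabla w\|$. Combining this with the trace and Poincar\'e inequalities at the scales $d$ and $b$, one can take
\[
\sqrt{\ell_1}=(\pi^{-1}\ln(\eps/d))^{1/2}+C,\qquad\sqrt{\ell_2}=(\pi^{-1}\ln(b/d))^{1/2}+C.
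\]
The Cauchy inequality gives $\ell\e\le\ell_1+\ell_2$.

Next use trial functions that are constant in the room, linear in the passage, and in $E$ proportional to a cut-off equal to $1$ for $|x|\le Rd$ and to $0$ for $|x|\ge\theta d$. Optimizing the two constants gives $\ell\e\ge C^{-1}d^{2-n}$.

For $n=2$, let $B$ contain the upper half-disc of radius $\theta_0$. Take $w=\pi^{-1}\ln(\theta\eps/\max\{|x|,Rd\})$ in $E$, and continue it through the passage with slope $1/(d|D|)$. In the room add $\pi^{-1}\ln^+(\min\{|x-(0,h)|,\theta_0b\}/d)$ to the value on $M'$. The energy of $w$ and its mean over $B\e$ both equal $h/(d|D|)+L/\pi+O(1)$. Hence $\ell\e\ge L/\pi-C$, and the lemma is proved.

\subsubsection{The cases 1) and 2)}

By Theorem \ref{th2} it suffices to check that $\eps p\e\to0$, and to find $Q$ and the asymptotics of $\F\e$ on the negative half-line, which determine $\F$ or $\mathcal G$ by analyticity. Expansion in the $\varphi_j$ gives, for $s>0$,
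\begin{equation}\label{var}
-\eps^{n-1}\F\e(-s)=\min_{U\in1+W}\big(\|\nabla U\|_Z^2+s\|U\|_\h^2\big).
\end{equation}
Integration along the passage, \eqref{poin}, and the Poincar\'e inequality in the room give, for $w\in W$,
\begin{equation}\label{mass}
\|w\|^2_{T\e}\le C(h\eps+h^2)\|\nabla w\|_Z^2,\qquad\varrho\|w-\av w_{B\e}\|^2_{B\e}\le C\beta\e\|\nabla w\|^2_Z.
\end{equation}
Also $|T\e|\le Ch\eps^{n-1}$. If $\av U_{B\e}=t$, the functional in \eqref{var} is at least $c(1-t)^2+smt^2$. Hence in all cases
\begin{equation}\label{low}
-\F\e(-s)\ge\frac{sq\e r\e}{q\e+s}.
\end{equation}

Let $\beta=0$, and let $\zeta$ be the minimizer defining $c$. Inserting $U=1-(1-t)\zeta$ into \eqref{var} and using \eqref{mass}, we obtain
\[
-\F\e(-s)=(1+o(1))\frac{sq\e r\e}{q\e+s}+O(h).
\]
In particular $p=\kappa$, and $\eps p\e\to0$ because $\eps r\e\le\beta\e|B|$.

The numbers $q_j^{-1/2}$ are the singular values of the restriction map $W\to\h$, where $W$ has the norm $\|\nabla w\|_Z$. By \eqref{mass} this map differs by $o(1)$ in norm from the rank one map $w\mapsto\av w_{B\e}1_{B\e}$, whose norm is $(q\e)^{-1/2}$. So $q_1\to q$ and $q_2\to\infty$.

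If $\kappa>0$, we get $\mathcal G(\lambda)=\lambda(1+q)/(q-\lambda)$, understood as $\lambda$ when $q=\infty$. If $\kappa=0$, then $p=0$. Cases 1) and 2) follow from Theorem \ref{th2}.

\subsubsection{The cases 3) and 4)}

We use the variable $y=(x-(0,h))/b$ and extend gradients by zero. By \eqref{qpos}, in case 3) the domain $Z_\infty$ is bounded, or ends in a tube, or ends in a half-plane. So there are cut-offs that equal $1$ on any given bounded set and have arbitrarily small energy. Truncating and cutting off, we see that every function of finite energy belongs to $V(Z_\infty)$.

\begin{lemma}\label{lmmosco}
{\rm(a)} Let $w\e\in W$ (in case 3), $w\e\in H^1(Z)$) have bounded energy and bounded $L_2(B)$-norm in the variable $y$. Then a subsequence converges in $L_2(B)$ to some $w\in V(Z_\infty)$, and the gradients converge weakly in $L_2(Z_\infty)$.

{\rm(b)} For every $w\in V(Z_\infty)$ there are $w\e\in W$ with $w\e\to w$ in $L_2(B)$ and $\nabla w\e\to\nabla w$ in $L_2(\R^n)$.
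\end{lemma}

\begin{proof}
(a) Apply weak compactness and the Rellich theorem on bounded parts of the room, the passage and the half-space. If $d_0>0$ and $h_0=0$, the traces on the two ends of the passage differ by $O(\sqrt{h/b})$ in $L_2$, so they match in the limit. In case 3) finite energy implies $w\in V(Z_\infty)$. In case 4) the Sobolev inequality gives $w\in L_{2n/(n-2)}$ on the half-space, and cutting off gives $w\in V(Z_\infty)$.

(b) We may assume that $w$ has bounded support. If $d_0=0$, use that functions vanishing near $0$ are dense in $H^1(B)$, and extend them by zero.

Let $d_0>0$, $s=d/(bd_0)\to1$ and $h_1=h/b$. Denote by $w^+,w^T,w^-$ the parts of $w$ in the room, the passage and the half-space. The last one is written in the coordinate $z$ centred at the mouth. Extend $w^+$ to $H^1(\R^n)$. Put $w\e=w^+(y/s)$ in the room. Below the mouth put $w\e=w^-(z+(s^{-1}-1)\chi(z)z)$, where $\chi$ is a fixed cut-off equal to $1$ near the mouth; if $h_0=\infty$, put $w\e=0$ there. In the passage put
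\[
w\e=\begin{cases}w^T(y'/s,\,y_nh_0/h_1),&0<h_0<\infty,\\ w^T(y'/s,\,y_n),&h_0=\infty,\\ w^-(y'/s,\,-\min\{-y_n,h_1+y_n\}),&h_0=0.\end{cases}
\]
The traces match, and $w\e\in W$ for small $\eps$. For $h_0=0$ the energy in the passage tends to zero. All other changes of variables tend to the identity in $C^1$, so the convergence is strong.
\end{proof}

By \eqref{mass} the mass of the passage is negligible compared with the energy. Apply (b) to $\psi_1,\dots,\psi_j$ and (a) to $\varphi_1,\dots,\varphi_j$. The min-max principle then gives $q_j\to\nu_j/\beta$, so $Q=\{\nu_j/\beta\}_j$.

\textit{Case 3).} Here $\tilde c=cb^{2-n}\to0$. In the variable $y$, the function $\xi\e=(\zeta-1)/\sqrt{\tilde c}$ has unit energy and zero mean on $B$. It satisfies $\int\nabla\xi\e\cdot\nabla w\,dy=\sqrt{\tilde c}\,\av w_B$ for $w\in W$. By Lemma \ref{lmmosco}, any limit $\xi$ satisfies $\int\nabla\xi\cdot\nabla w=0$ for all $w\in V(Z_\infty)$, and therefore $\xi=0$. Hence
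\[
\varrho\|\zeta-1\|^2_{B\e}=\beta\e c\,\|\xi\e\|_B^2=o(c).
\]
Taking $U=1-\zeta$ in \eqref{var}, and using \eqref{mass} and \eqref{low}, we get $-\F\e(-s)=(1+o(1))\kappa\e+O(h)$. So $p=\kappa$, and $\mathcal G=-1$ if $\kappa>0$. Also $\eps\kappa\e\le q\e\beta\e|B|\to0$. Theorem \ref{th2} applies.

\textit{Case 4).} Since $b^{2-n}|T\e|\to0$, Lemma \ref{lmmosco} shows that $b^{2-n}$ times the minimum in \eqref{var} tends to
\[
\min_{w\in V(Z_\infty)}\big(\|\nabla w\|^2_{Z_\infty}+s\beta\|1+w\|_B^2\big)=-\beta|B|\,\mathcal M(-s).
\]
Thus $\F\e(-s)/r\e\to\mathcal M(-s)$. Also $\eps r\e=\beta\e|B|(b/\eps)^{n-2}\to0$. By the Sobolev inequality $V(Z_\infty)$ contains no non-zero constants, so $\nu_1>0$ and $\mathcal M(-1)<0$. Theorem \ref{th2} applies.

If $\mathcal M$ had finitely many poles, then $1=\sum\alpha_j\psi_j$ on $B$ with a finite sum. Applying $\Delta$ gives $\sum\alpha_j\nu_j\psi_j=0$, which is impossible.

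\subsubsection{The case 6)}

For $\lambda\ge0$ and $0\ne\chi\in C_0^\infty(B)$, place $u=\chi(y)\cos(\sqrt{\lambda\beta\e}\,y_1)$ in one room. There $\A\e$ acts as $-(\beta\e)^{-1}\Delta_y$. Hence $\|(\A\e-\lambda)u\|\le C(\beta\e)^{-1/2}\|u\|$, and $\sigma_0=[0,\infty)$.

\subsection{Proof of Theorem \ref{th3}: the case 5)}

Now $d\asymp b\asymp\eps$, $h\le C\eps$ and $\varrho\asymp\eps^{-2}$. We begin with three tools.

\textit{A Hardy inequality.} Let $\gamma(x)=(\eps+\dist(x,\Gamma))^{-1}$. Then
\begin{equation}\label{hardy}
\|\gamma u\|^2_{\Omega\e}+\eps^{-1}\|u\|^2_{\Gamma\e}\le Ca[u],\qquad u\in H^1(\Omega\e).
\end{equation}
Indeed, $a[u]$ controls $\eps^{-2}\|u\|^2$ on the rooms. By the trace inequality, integration along the passages and the Poincar\'e inequality, it controls $\eps^{-2}\|u\|^2$ on the passages and on $Y\e$, as well as $\eps^{-1}\|u\|^2_{\Gamma\e}$.

Extend $u|_\Omega$ boundedly to $\tilde u\in H^1_0(O)$, where $O\supset\overline\Omega$ is a ball. By \eqref{cork} every point of $\Gamma$ is within $C\eps$ of some $x^i$, $i\in\I$. The Poincar\'e inequality in balls of radius $C\eps$ about these points bounds $\eps^{-2}\|\tilde u\|^2$ on $\{\dist(x,\Gamma)<\eps\}$ by $Ca[u]$. Hence $\tilde u\min\{1,\dist(x,\Gamma)/\eps\}\in H^1_0(O\setminus\overline\Gamma)$ has energy at most $Ca[u]$.

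It remains to apply Lewis' theorem \cite{L}: if the complement of an open set $U$ is uniformly $2$-fat, then $\|v/\dist(\cdot,\partial U)\|_U\le C\|\nabla v\|_U$ for $v\in H^1_0(U)$. Fatness of the complement of $O\setminus\overline\Gamma$ holds because, by \eqref{cork}, every ball of radius $t<1$ centred on $\overline\Gamma$ contains a flat disc of radius $t/C$ lying in $\Gamma$.

\textit{Quasimodes.} Let $a$ be the sum of the energy and the mass form $(\cdot,\cdot)$ of $\A\e$ or of $\mathcal B_{G,I}$. Suppose that $u\neq0$, $\lambda\ge0$, $\eta<1$ and
\begin{equation}\label{quasi}
|a[u,\phi]-(1+\lambda)(u,\phi)|\le\eta\,(u,u)^{1/2}a[\phi]^{1/2}\quad\text{for all }\phi.
\end{equation}
Then there is a spectral point $\lambda'$ with $|(1+\lambda)^{-1}-(1+\lambda')^{-1}|\le\eta$. This is the spectral theorem for the operator representing the mass form in the scalar product $a$.

\textit{Blow-up.} Along a sequence defining $(G,I)$, replace $u$ by $\eps^{n/2-1}u(x^{i\e}+\eps y)$. This preserves the energy. The density becomes $\beta b_0^{-2}+o(1)$ in the rooms and $\eps^2$ elsewhere. If $a[u\e]\le C$, then, as in Lemma \ref{lmmosco}(a), a subsequence converges strongly in $L_2$ of each room, with weakly convergent gradients, to a function $u$ on $G_I$ of finite energy and mass. By \eqref{hardy}, $u/(1+|y|)\in L_2(G_I)$, so cutting off shows that $u\in V(G_I)$.

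Conversely, every boundedly supported $\phi\in H^1(G_I)$ is a strong limit of admissible test functions. To see this, extend $\phi|_G$ to a compactly supported function in $H^1(\R^n)$ and restrict it to the rescaled $\Omega$. Then use the construction of Lemma \ref{lmmosco}(b), with $\chi$ supported in the cell, in the finitely many cells concerned.

\subsubsection{Proof of the property (B)}

Let $\psi$ be an eigenfunction of $\A^D$ with eigenvalue $\lambda$, extended by zero. If $a[\phi\e]\le1$, then by \eqref{hardy} all weak $H^1(\Omega)$-limits of $\phi\e$ vanish on $\Gamma$. Hence $(\nabla\psi,\nabla\phi\e)_\Omega-\lambda(\psi,\phi\e)_\Omega\to0$. So \eqref{quasi} holds with $\eta\to0$, and $\lambda\in\sigma_0$.

Let $\lambda\notin\sigma_0$, so that the resolvents $(\A\e-\lambda)^{-1}$ are uniformly bounded for small $\eps$. Given $(G,I)$ and a square integrable $f$ on its rooms, transplant $f$ to the corresponding rooms of $\Omega\e$ and solve $(\A\e-\lambda)u\e=f\e$. Then $a[u\e]\le C$, and the blow-up limit solves $(\mathcal B_{G,I}-\lambda)u=f$. Thus the self-adjoint operator $\mathcal B_{G,I}-\lambda$ is onto, and $\lambda\notin\sigma(\mathcal B_{G,I})$. Since $\sigma_0$ is closed, it contains the set stated in the theorem.

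\subsubsection{Proof of the property (A)}

Let $\A\e u=\lambda\e u$, $\|u\|_{\mathcal H\e}=1$ and $\lambda\e\to\lambda\notin\sigma(\A^D)$. Any weak $H^1(\Omega)$-limit of $u$ vanishes on $\Gamma$ and solves the eigenvalue equation of $\A^D$, so it is zero. By this and \eqref{hardy}, the mass of $u$ in the rooms tends to $1$.

Fix a small $\eta>0$. Let the protuberances lie within distance $C_0\eps$ of $\Gamma$. Choose a Lipschitz function $0\le\vartheta\le1$ with $\vartheta=1$ on $[0,C_0]$, $|\vartheta'(t)|\le\eta/(1+t)$, and $\vartheta(t)=0$ for $t\ge L=L(\eta)\ge1$. Choose $\xi\in C_0^\infty(\R^n)$ with $\sum_{k\in\mathbb Z^n}\xi^2(\cdot-k)=1$. The functions
\[
\chi_k(x)=\vartheta\big(\dist(x,\Gamma)/\eps\big)\,\xi\big(\eta x/(L\eps)-k\big)
\]
satisfy $\sum\chi_k^2=1$ on the rooms and $\sum|\nabla\chi_k|^2\le C\eta^2\gamma^2$. By \eqref{hardy},
\[
\big|a[\chi_ku,\phi]-(1+\lambda\e)(\chi_ku,\phi)\big|=\Big|\int\nabla\chi_k\cdot(u\nabla\phi-\phi\nabla u)\Big|\le R_k\,a[\phi]^{1/2},
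\]
where $R_k^2=C\int|\nabla\chi_k|^2(u^2+\gamma^{-2}|\nabla u|^2)$ and $\sum R_k^2\le C\eta^2$. The masses $m_k$ of $\chi_ku$ in the rooms have sum $1+o(1)$. So for some $k$ we have $m_k>0$ and $R_k^2\le C\eta^2m_k$.

The function $U=m_k^{-1/2}\chi_ku$ has support of diameter at most $C(\eta)\eps$. By \eqref{hardy} its mass outside the rooms is at most $C(\eta)\eps^2a[U]$. Taking $\phi=U$ above gives $a[U]\le C$. Now blow up at a room meeting the support of $U$. Only boundedly many rooms are involved, so the limit has unit mass. It satisfies \eqref{quasi} for some $\mathcal B_{G,I}$, with $C\eta$ in place of $\eta$. As $\eta$ is arbitrary, $\lambda\in\overline{\bigcup\sigma(\mathcal B_{G,I})}$. Theorem \ref{th3} is proved.

\subsection{Proof of Theorem \ref{th4}}

(i) From the proof of cases 1) and 2) we know that $q_1\to q$, $q_2\to\infty$, $\eps p\e\to0$, and that $\omega$ is the unit mass at $q$. Hence $p_1:=q_1r_1/(1+q_1)\sim p\e$, and $p\e\asymp1+p\e$.

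Let $\chi$ equal $1$ on $Z$ and decay to zero in $\{\theta\eps<|x|<\eps/2,\ x_n<0\}$, with energy $C_0\eps^{n-2}$. Use the translates of $\varphi_1+t\chi$ as trial functions, with $t=q_1(\varphi_1,1)_\h\,\eps^{2-n}/C_0$. Their supports are disjoint, so
\[
\lambda\e_{N\e}\le q_1\frac{1+\tau}{1+2\tau},\qquad\tau=\frac{\eps q_1r_1}{C_0}\asymp\delta.
\]

Next let $f_i\perp\varphi_1$ for all $i$, which is $N\e$ conditions. Then $\|g_{Jf}\|^2_{\Gamma\e}\le(p\e-p_1)\|f\|^2$. For $v=\Theta^*Jf$ this gives
\[
\fb[v]^{1/2}\le\big((1+\Lambda_1\e(-p\e))^{-1/2}+o(1)\big)\|f\|.
\]
Moreover $(K_0Jf,Jf)\le\fb[v]+(1+q_2)^{-1}\|f\|^2$. By Lemma \ref{lmop} and \eqref{Lam}, $\liminf\lambda\e_{N\e+1}\ge\Lambda_1(-\kappa)>q$. Thus the point $q_1\in\sigma\e_{\rm hom}$ is at distance at least $\delta/C$ from $\sigma(\A\e)$.

\smallskip
(ii) Let $\Omega=(-1,1)\times(-1,0)$. For a small $\alpha>0$ put $R=(1-\alpha)/2$, $D=(-R,R)$ and $L=\pi^{-1}\ln(1/\alpha)$. Let $B$ be the union of the strip $D\times(0,\alpha^3)$ and the two squares $\{R-\alpha<|y_1|<R,\ 0<y_2<\alpha\}$. Take $b=d=\eps$, $h=\eps^2$ and $\varrho=(\alpha\eps)^{-2}$. This is case 5), and each square has mass $1$. Adjacent squares of neighbouring rooms are at distance $\alpha\eps$. They form $N\e-1$ pairs, and two single squares remain at the ends. Below, $\eps\le\alpha^3$, constants do not depend on $\alpha$, and $o(1)$ refers to $\alpha\to0$.

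For each pair or single square let $z\in\Gamma$ be the point below its centre. Take the function on $\Omega$ that equals $1$ for $|x-z|\le2\alpha\eps$ and decays logarithmically to $0$ at $|x-z|=\eps/5$. Continue it upwards independently of $x_2$. These $N\e+1$ functions have disjoint supports and energies $(1+o(1))/L$. Hence $\lambda\e_{N\e+1}\le1.1/L$. Those belonging to pairs have Rayleigh quotient at most $0.6/L$.

Now let $u$ have zero mean on each pair. By the Poincar\'e inequality at the scale $\alpha\eps$, its total mass on the pairs is at most $C\|\nabla u\|^2$. As in the proof of Lemma \ref{lmc}, the mean of $u$ over a pair or a single square differs from its mean over the half-circle $|x-z|=\eps/5$ by at most $\sqrt L+C$ times the square root of the energy near $z$. Therefore $\|u\|^2_\Gamma\le C\eps L\|\nabla u\|^2$. So the strips carry mass $O(\alpha L)\|\nabla u\|^2$, while $\Omega$ and the passages carry mass $O(1)\|\nabla u\|^2$.

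Suppose that $u$ also has zero mean on one single square. Compare the half-circle mean at the other single square with the average of those at the $100$ nearest pairs. The difference is at most $C\|\nabla u\|$, and the average is at most $0.1(\sqrt L+C)\|\nabla u\|$. Thus the total mass of $u$ is at most $(1.21+o(1))L\|\nabla u\|^2$. We have imposed $N\e$ conditions, so $\lambda\e_{N\e+1}\ge0.8/L$. Consequently $\sigma_0$ meets $[0.8/L,1.1/L]$.

For $\mathcal B_{\rm per}$ all squares are paired. Its form domain is the sum of the closed span $V_-$ of the trial functions above and the space $V_+$ of functions with zero mean on each pair. The same estimates show that the Rayleigh quotient is at most $0.6/L$ on $V_-$ and at least $1/C$ on $V_+$. For $0.6/L<\lambda<1/C$, the form of $\mathcal B_{\rm per}-\lambda$ is therefore uniformly negative on $V_-$ and uniformly positive on $V_+$. Testing $u_++u_-$ against $u_+-u_-$ shows that it is invertible. So for small $\alpha$ the interval $[0.8/L,1.1/L]$ lies in a gap of $\mathcal B_{\rm per}$ and below $\sigma(\A^D)$. Theorem \ref{th4} is proved.

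\end{document}
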